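\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\half}{\tfrac12}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}

\title{A functional renormalization group equation\\ for non-projectable Ho\v{r}ava-Lifshitz gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a functional renormalization group equation for Ho\v{r}ava-Lifshitz gravity with a space-dependent lapse. The second-class constraints of this theory are accounted for exactly by splitting the functional trace in time. We first compute the flow of the two kinetic couplings for a general potential, in any dimension and for either signature. This yields the one-loop beta function of $\lambda$ in the non-projectable theory in $3+1$ dimensions. In $2+1$ dimensions we obtain the one-loop beta functions of all eight marginal couplings. They possess a line of asymptotically free fixed points which is reached by non-projectable trajectories. They also possess a two-parameter family of non-Gaussian fixed points obeying detailed balance with respect to the Polyakov action.
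\end{abstract}

\section{Introduction}

Ho\v{r}ava-Lifshitz (HL) gravity \cite{Horava} improves the ultraviolet (UV) behavior of gravity through higher spatial derivatives, at the price of a preferred foliation. In the projectable version the lapse depends on time only. In the non-projectable version it is a local field, and only this version has a stable, weakly coupled regime close to general relativity \cite{BPS}. Whether either version can serve as a UV completion depends on its renormalization group (RG) flow.

This flow can be described by the Wetterich equation \cite{Wetterich,Reuter} for the effective average action $\Gamma_k$,
\begin{equation}\label{standard}
\p_t\Gamma_k=\half\Tr\big[(\Gamma_k^{(2)}+\cR_k)^{-1}\p_t\cR_k\big],\qquad t=\ln k,
\end{equation}
where $\cR_k$ is an infrared regulator. Following \cite{MRS}, Rechenberger and Saueressig \cite{RS} adapted \eqref{standard} to the projectable theory space $\mathcal T^{\rm pHL}$. They set aside the larger non-projectable space $\mathcal T^{\rm npHL}$ because of its constraint structure. Their equation has been applied to the low-energy theory and to matter-induced flows \cite{applications}. Later foliated flows include a local lapse, but are organized around general relativity and its gauge symmetry \cite{Biemans,Knorr,SW}. To our knowledge, none of them incorporates the second-class constraints \cite{DJ} of a generic action in $\mathcal T^{\rm npHL}$.

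Perturbation theory shows a similar imbalance. The projectable theory is renormalizable \cite{renorm} and asymptotically free in $2+1$ dimensions \cite{AF}, and its one-loop flow in $3+1$ dimensions is known \cite{BHS,BKS}. The quantization of the non-projectable theory was developed in \cite{BBD,Blas}. The only gravitationally induced beta functions that we know of in its Lifshitz regime are those of the kinetic couplings $G$ and $\lambda$ in $2+1$ dimensions, obtained by Blas et al.\ \cite{Blas}. They depend on potential couplings whose running was not determined, so they cannot decide whether there is a fixed point.

In this paper we extend the construction of \cite{RS} to $\mathcal T^{\rm npHL}$ and obtain three results.
\begin{itemize}
\item The flow equation \eqref{flow} includes the measure of the second-class constraints. It is exact in the same formal sense as \eqref{standard}.
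\item The flow \eqref{kinflow} of $G$ and $\lambda$ holds in any spatial dimension $d\ge2$. It gives the one-loop function $\beta_\lambda$ in closed form, eq.~\eqref{betad}, including the non-projectable case $d=3$.
\item For $d=2$ the one-loop system closes, eqs.~\eqref{Zflow} and \eqref{system}. We show analytically that it has asymptotically free non-projectable trajectories. They do not end at the projectable fixed point of \cite{AF}, which repels them.
\end{itemize}
The statements on fixed points are one-loop statements. We make no claim about renormalizability at higher orders.

Sect.~\ref{s2} introduces the theory and Sect.~\ref{s3} derives the flow equation. The beta functions are constructed in Sect.~\ref{s4} and analyzed in Sect.~\ref{s5}. We conclude in Sect.~\ref{s6}. Two appendices evaluate the traces.

\section{Gravity with a space-dependent lapse}\label{s2}

We decompose the metric into lapse, shift and spatial metric,
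\begin{equation}
ds^2=\epsilon N^2d\tau^2+\sigma_{ij}(dx^i+N^id\tau)(dx^j+N^jd\tau),\qquad\epsilon=\pm1,
\end{equation}
and weight configurations by $e^{-S}$, with
\begin{equation}\label{action}
S=\frac{\sqrt\epsilon}{2G}\int d\tau d^dx\,N\sqrt\sigma\,\big[\epsilon^{-1}(K_{ij}K^{ij}-\lambda K^2)+V\big].
\end{equation}
Here $K_{ij}=(\dot\sigma_{ij}-2\nabla_{(i}N_{j)})/2N$. The potential $V$ is any parity-even local scalar built from the spatial curvature, $a_i=\nabla_i\ln N$ and their spatial derivatives. The action is invariant under the foliation-preserving diffeomorphisms ${\rm Diff}(\mathcal M,\Sigma)$.

Throughout we abbreviate
\begin{equation}
n=d-1,\qquad d_T=\half(d+1)(d-2),\qquad Z=\frac{1-d\lambda}{1-\lambda}.
\end{equation}
Around flat space let $N=e^\nu$ and $\sigma=e^h$, with $h$ transverse. For a mode of momentum $p$ write $h=h_T+\theta\,\Pi/n$, where $\Pi$ is the transverse projector and the traceless part $h_T$ has $d_T$ components. By rotational invariance the quadratic part of $N\sqrt\sigma V$ can be written as
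\begin{equation}\label{V2}
\tfrac14\omega_T^2|h_T|^2+\tfrac{Z}{4n}\omega_S^2\theta^2+C\big(\nu+\half\rho\,\theta\big)^2 .
\end{equation}
This defines four functions of $p$: the frequencies $\omega_T$ and $\omega_S$ of the tensor and scalar gravitons, the lapse kernel $C$, and the mixing $\rho$. We work in the domain
\begin{equation}\label{domain}
G>0,\qquad 0<Z<\infty,\qquad\omega_T^2>0,\qquad\omega_S^2>0,\qquad C\neq0 .
\end{equation}
Both signs of $C$ are allowed. The low-energy theory of \cite{BPS} has $C<0$. The projectable theory is the limit $C\to\infty$, $\rho\to0$.

\section{The RG equation for non-projectable gravity}\label{s3}

\subsection{Symmetries and constraints}

We split the fields as
\begin{equation}
\sigma_{ij}=\bar\sigma_{ik}(e^h)^k{}_j,\qquad N=\bar Ne^\nu,\qquad N^i=\bar N^i+\hat N^i,
\end{equation}
and impose at each time
\begin{equation}\label{gauge}
\bar\nabla^jh_{ij}=0,\qquad\int d^dx\sqrt{\bar\sigma}\,\nu=0 .
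\end{equation}
Near the background the first condition fixes the spatial diffeomorphisms up to isometries \cite{Ebin}. The second fixes time reparametrizations. As in \cite{RS}, the period $T$ of the time direction is kept as a parameter. We disregard the finitely many remaining global modes, which do not affect local couplings. Background transformations in ${\rm Diff}(\mathcal M,\Sigma)$ preserve \eqref{gauge} and act linearly on the multiplet $\chi=(h,\nu)$.

The field equation of the shift is linear. Its symbol $p^2\delta_{ij}+(1-2\lambda)p_ip_j$ is elliptic for $\lambda\ne1$. Substituting the solution leaves an action $S[\chi]$ that is quadratic in $\dot h$ and does not contain $\dot\nu$. Its first-order form
\begin{equation}
S=\int d\tau\,\Big(-i\int d^dx\,\pi^{ij}\dot h_{ij}+\sqrt\epsilon\,\mathcal H[h,\pi,\nu]\Big)
\end{equation}
defines the Hamiltonian $\mathcal H$. No ghosts are needed, since the first-class constraints have been solved.

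The vanishing of the momentum of $\nu$ and the equation $\delta\mathcal H/\delta\nu=0$ form the second-class pair. They contribute the factor $\delta(\delta\mathcal H/\delta\nu)\det(\delta^2\mathcal H/\delta\nu^2)$ to the path integral \cite{Senjanovic,BBD}. Integrating over $\nu$ with this measure replaces $\mathcal H$ by its extremum. For $C\ne0$ the extremum is unique in perturbation theory.

\subsection{Defining the effective average action}

The regulator has to act on the lapse too, because the propagator $1/C$ is singular at small momenta. The constraints and their measure then depend on $k$. To keep track of this, we insert the regulator and the source \emph{before} solving the constraints:
\begin{equation}\label{Hk}
\mathcal H_k[h,\pi;J]=\operatorname*{ext}_\nu\big\{\mathcal H+\half\chi\cdot\cR_k\chi-J\cdot\chi\big\}.
\end{equation}
The dot includes $\int d^dx\,\bar N\sqrt{\bar\sigma}$, and $\cR_k$ is a symmetric, purely spatial operator built from the background.\footnote{Spatial regulators were used in \cite{MRS,RS}. Flows based on a reduced phase space have been studied for Yang-Mills theory and for general relativity with reference matter \cite{reduced}.} Since \eqref{Hk} is stationary in $\nu$, only the explicit dependence on $J$ and $k$ contributes to its derivatives:
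\begin{equation}\label{HJ}
\frac{\delta\mathcal H_k}{\delta J}=-\chi,\qquad
\p_t\mathcal H_k=\frac12\,\frac{\delta\mathcal H_k}{\delta J}\cdot\p_t\cR_k\,\frac{\delta\mathcal H_k}{\delta J}.
\end{equation}

Quantization requires an operator ordering. At $k=0$ we choose any ordering that is covariant under linear transformations of $h$, for instance Weyl ordering. For $k>0$ we define $\hat{\mathcal H}_k[J]$ by imposing the second equation in \eqref{HJ} as an operator equation. Iteration gives a unique solution as a power series in the regulator, and its classical limit is \eqref{Hk}. We then set $\hat\chi=-\delta\hat{\mathcal H}_k/\delta J$ and
\begin{equation}\label{W}
e^{W_k[J]}=\Tr\,\mathcal T\exp\Big(-\sqrt\epsilon\int d\tau\,\hat{\mathcal H}_k[J(\tau)]\Big),
\end{equation}
where $\mathcal T$ denotes time ordering. As in the derivation of \eqref{standard}, a UV regularization is understood and the map $J\mapsto\chi=\langle\hat\chi\rangle$ is assumed to be invertible. The effective average action is
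\begin{equation}\label{Gamma}
\Gamma_k[\chi]=\sqrt\epsilon\int d\tau\,\big(J\cdot\chi-\half\chi\cdot\cR_k\chi\big)-W_k[J].
\end{equation}

\subsection{The flow equation}

Eqs.~\eqref{HJ}--\eqref{Gamma} express the flow through a connected equal-time correlator,
\begin{equation}\label{eqtime}
\p_t\Gamma_k=\half\sqrt\epsilon\int d\tau\,\langle\hat\chi\cdot\p_t\cR_k\,\hat\chi\rangle_c .
\end{equation}
The Legendre transform gives $(\Gamma_k^{(2)}+\cR_k)^{-1}=W_k^{(2)}$. Because $\hat{\mathcal H}_k$ is not linear in $J$, this kernel contains a contact term:
\begin{equation}
W_k^{(2)}(\tau,\tau')=\langle\mathcal T\hat\chi(\tau)\hat\chi(\tau')\rangle_c-\frac{\delta(\tau-\tau')}{\sqrt\epsilon}\Big\langle\frac{\delta^2\hat{\mathcal H}_k}{\delta J\delta J}\Big\rangle .
\end{equation}
The contact term is the instantaneous part of the lapse propagator. It does not appear in \eqref{eqtime}. Let $\Tr_+$ denote the trace in which the kernel is evaluated at $\tau'\ne\tau$ and the limit $\tau'\to\tau$ is taken afterwards. The two one-sided limits agree because $\p_t\cR_k$ is symmetric. We arrive at
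\begin{equation}\label{flow}
\boxed{\;\p_t\Gamma_k=\half\Tr_+\big[(\Gamma_k^{(2)}+\cR_k)^{-1}\p_t\cR_k\big].\;}
\end{equation}
This is the flow equation on $\mathcal T^{\rm npHL}$. An ordinary trace would contain a spatially non-local multiple of $\delta(0)$. Point-splitting in time was used in \cite{Blas} to regularize such terms at one loop. Here it follows from the constraint measure to all orders.

Every step is covariant, so $\Gamma_k$ is invariant under background ${\rm Diff}(\mathcal M,\Sigma)$. The signature enters only through $\sqrt\epsilon\bar N$. From now on we take $T\to\infty$ with ${\rm Re}\sqrt\epsilon>0$ and reach Lorentzian signature as a boundary value, as in \cite{SW}. A term with $2j$ time derivatives carries the factor $(\sqrt\epsilon\bar N)^{1-2j}$ on both sides of \eqref{flow}. The beta functions below are therefore independent of the signature, and we set $\epsilon=1$.

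\section{The RG flow of the gravitational couplings}\label{s4}

\subsection{The truncation}

We approximate $\Gamma_k$ by $S[\chi]$ with running $G$, $\lambda$ and $V$. The regulator replaces $p^2$ in the flat-space Hessian of $V$ by $p^2+k^2R^{(0)}(p^2/k^2)$, with a smooth profile $R^{(0)}$. The regulated Hessian is again of the form \eqref{V2}. In this section $\omega_T,\omega_S,C,\rho$ denote the regulated functions, which we assume to satisfy \eqref{domain}.

Eq.~\eqref{flow} applies in particular to the Gaussian theory defined by the Hessian on a given background. Its right-hand side is therefore $\tilde\p_t$ of the free energy of that theory, where $\tilde\p_t$ acts on $\cR_k$ only.

\subsection{Constructing the Hessian}

To project onto the kinetic terms we take $\bar N=1$, $\bar N^i=0$ and a spatially constant $\bar\sigma_{ij}(\tau)$.\footnote{Time-dependent backgrounds were used for the projectable theory in $2+1$ dimensions in \cite{Griffin}.} We use an orthonormal frame with $\dot e=-\bar Ke$, and write $K=\tr\bar K$, $\mathsf P=\bar K-\lambda K\,\mathbf 1$ and $\cE=\tr\mathsf P\bar K$. Let $B^i{}_j=\p_j\hat N^i$ have symmetric and antisymmetric parts $B_s$ and $B_a$. Conjugation by $e^{h/2}$ turns $NK^i{}_j$ into
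\begin{equation}\label{Kexp}
\bar K+\big(\half\dot h-B_s\big)+\big(\tfrac18[h,[h,\bar K]]-\half\hat N^i\p_ih-\half[h,B_a]\big)+\dots
\end{equation}
The kinetic Lagrangian is $e^y[\tr(\cdot)^2-\lambda(\tr\,\cdot)^2]$ evaluated on this matrix, with $y=\half\theta-\nu$.

For a mode with momentum along the unit vector $u$, decompose $\bar K$ into blocks transverse and parallel to $u$:
\begin{equation}
\bar K=\begin{pmatrix}L+H\Pi&v\\v^{\rm T}&\kappa\end{pmatrix},\qquad\tr L=0,\qquad H=\frac{K-\kappa}{n}.
\end{equation}
Then $\dot p=-\kappa p$ and $\dot u=-v$. Differentiating $hu=0$ gives $\dot hu=hv$. We write $\cD h=\Pi\dot h\Pi$.

The shift enters through $B=bu^{\rm T}$. By \eqref{Kexp} the terms containing it are
\begin{equation}
\half b_\perp^2-2b_\perp\!\cdot(h+y)v+(1-\lambda)b_u^2+b_u\big(\lambda\dot\theta+\tr\mathsf Ph-2y\mathsf P_{uu}\big).
\end{equation}
Eliminating $b$ leaves the quadratic action $(8G)^{-1}\int\sqrt{\bar\sigma}\,\mathcal L_2$, where
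\begin{align}\label{L2}
\mathcal L_2={}&|\cD h_T|^2+\omega_T^2|h_T|^2+\tfrac Zn(\dot\theta^2+\omega_S^2\theta^2)+4C(\nu+\half\rho\theta)^2\nonumber\\
&+4y\big[\tr L\cD h_T+ZH\dot\theta\big]-\frac{2\lambda\,\dot\theta\tr\mathsf Ph+(\tr\mathsf Ph-2y\mathsf P_{uu})^2}{1-\lambda}\nonumber\\
&+|[h_T,L]|^2-4|(h+y)v|^2-4y^2v^2+2y^2\cE .
\end{align}

\subsection{The kinetic couplings in any dimension}

Eq.~\eqref{L2} describes $d_T+1$ oscillators with slowly varying parameters. Let $z_{T,S}=p\,\p_p\ln\omega_{T,S}$ and $z_\rho=p\,\p_p\rho$. Appendix \ref{appA} shows that the part of their free energy with two time derivatives is
\begin{align}\label{f}
f={}&\frac1{4\omega_T}\Big[\frac{d_T}4(z_T^2\kappa^2-K^2)+\Big(n-\frac1{1-\lambda}\Big)|L|^2-\frac{4d_T}nv^2\Big]\nonumber\\
&+\frac1{4\omega_S}\Big[\frac{z_S^2\kappa^2-K^2}4+nz_\rho\kappa H-c_vv^2+\frac{n(1+\rho)^2}{2Z}\cE
-\frac{n\big(H-\kappa-\rho(\kappa-\lambda K)\big)^2}{1-d\lambda}\Big]\nonumber\\
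&-\frac{n\,|L|^2}{4Z(\omega_T+\omega_S)}\Big(\rho+\frac1{1-\lambda}\Big)^2+\frac{\omega_T|L|^2+nZ\omega_SH^2}{4C},
\end{align}
with $c_v=2+2\rho-\frac{2\lambda}{1-d\lambda}+\frac nZ\big[(1+\rho+\frac2n)^2+(1+\rho)^2\big]$.

In terms of the squared shear $\Sigma=\cE+(\lambda-1/d)K^2$, the averages over the direction $u$ are
\begin{equation}\label{avg}
\langle\kappa\rangle=\frac Kd,\quad\langle\kappa^2\rangle=\frac{K^2}{d^2}+\frac{2\Sigma}{d(d+2)},\quad\langle v^2\rangle=\frac\Sigma{d+2},\quad\langle|L|^2\rangle=\frac{2d_T\Sigma}{n(d+2)}.
\end{equation}
They bring \eqref{f} into the form $\langle f\rangle=f_G\,\cE+f_\lambda K^2$. Comparison with \eqref{action} gives
\begin{equation}\label{kinflow}
\p_t\frac1{2G}=\int\!\frac{d^dp}{(2\pi)^d}\,\tilde\p_tf_G,\qquad
\p_t\lambda=-2G\int\!\frac{d^dp}{(2\pi)^d}\,\tilde\p_tf_\lambda .
\end{equation}
These equations hold for arbitrary dispersion relations. Their integrands are regular throughout \eqref{domain}, although the time direction is infinite.

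Now restrict to the Lifshitz regime, where $V$ contains exactly $2d$ derivatives, and to one loop. Then $f$ is homogeneous of degree $-d$ in $(p,k)$, so $\tilde\p_tf=-\p_{p_i}(p_if)$. The integrals become surface terms that do not depend on the regulator:
\begin{equation}\label{surface}
\int\!\frac{d^dp}{(2\pi)^d}\,\tilde\p_tf=-v_d\,\langle f\rangle\big|_{p=1,\,k=0},\qquad v_d=\frac2{(4\pi)^{d/2}\Gamma(d/2)}.
\end{equation}
This is minus the coefficient of the logarithmic divergence of the free energy. Inserting $z_T=z_S=d$, $z_\rho=0$ and \eqref{avg}, we find
\begin{align}\label{betad}
\beta_\lambda=\frac{Gv_d}{2d(d+2)}\bigg\{&\frac{\mathcal S}{\omega_S}+\frac{d_T(d\lambda-1)}{2n\,\omega_T}\Big[d^2+3d-12+\frac4{\lambda-1}\Big]-\frac{2d_T[1-(\lambda-1)\rho]^2}{(\lambda-1)(\omega_T+\omega_S)}\nonumber\\
&+\frac{2d_T(d\lambda-1)\omega_T+(d^2-3+2\lambda)Z\omega_S}{nC}\bigg\},
\end{align}
where all functions are evaluated at $p=1$, $k=0$, and
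\begin{equation}
\mathcal S=\frac d{2n}\big[3(d+3)-d(9-d)\lambda\big]+2(2d+3-3d\lambda)\rho+n(1+d\lambda)\rho^2 .
\end{equation}

\subsection{The closed system in $2+1$ dimensions}

For $d=2$ let $R$ be the spatial Ricci scalar, $D=\nabla^ia_i$ and $Y=a^ia_i$. Up to total derivatives every marginal potential is a quadratic form in $R,D,Y$.\footnote{The seventh operator listed in \cite{Blas}, $\nabla_ia_j\nabla^ia^j$, reduces to these six by integration by parts.} We parametrize the six couplings as
\begin{equation}\label{U}
V=mU,\qquad U=R^2+2\alpha RY+\gamma Y^2+\frac{Q^2}w,\qquad Q=D-rR+w\zeta Y .
\end{equation}
At $p=1$ this gives $\omega_S^2=4m/Z$, $C=m/w$ and $\rho=2r$. The domain \eqref{domain} is covered by $m>0$ and $w\ne0$. We define
\begin{equation}
s=1+r,\qquad g=\frac G{\sqrt{mZ}},\qquad d\ell=\frac{g\,dt}{8\pi},
\end{equation}
and denote $d/d\ell$ by a prime. Eqs.~\eqref{f}--\eqref{betad} become\footnote{For $d=2$ the running of $\lambda$ and, in other gauges, of $G$ was first computed in \cite{Blas}. We have compared with the projectable limit of $\beta_\lambda$ given there, but not with the general expression.}
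\begin{align}
Z'&=\tfrac18Z(Z-2)\big[16s^2-Z(1+4r+12r^2)+4w(4-3Z)\big],\label{Zflow}\\
G'/G&=\tfrac14Z(1+2r)^2+wZ-c_0,\qquad c_0=2s^2+\half(3+4r).\label{Gflow}
\end{align}

As in \eqref{surface}, the one-loop flow of $V$ is given by the logarithmic divergence of the free energy, now on static backgrounds. Appendix \ref{appB} evaluates it for arbitrary $N(x)$ and $\sigma_{ij}(x)$. To state the result, introduce
\begin{equation}
\begin{gathered}
P=R+\alpha Y,\qquad W=\p U/\p Y=2(\alpha R+\gamma Y+\zeta Q),\\
\hat\alpha=\alpha-r\zeta,\qquad\bar\gamma=\gamma+w\zeta^2,\qquad M=W+4\bar\gamma\xi_2 .
\end{gathered}
\end{equation}
Here and below $\xi_1$ and $\xi_2$ are angular variables whose averages, up to total derivatives, are
\begin{equation}\label{xi}
\langle\xi_1\rangle=0,\quad\langle\xi_2\rangle=\tfrac Y2,\quad\langle\xi_1^2\rangle=\tfrac18(D^2-RY-DY),\quad\langle\xi_1\xi_2\rangle=-\tfrac14DY,\quad\langle\xi_2^2\rangle=\tfrac38Y^2 .
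\end{equation}
The result is
\begin{equation}\label{Vflow}
(mU/G)'=(m/G)(\cB-c_0U),
\end{equation}
where
\begin{align}\label{B}
\cB={}&\Big\langle\big[\tfrac Z2(R+D+Y)+2sP+(4r\alpha-Z)\xi_1-r^2M+4w\hat\alpha^2\xi_2\big]^2\Big\rangle-2ZR^2\nonumber\\
&+4w\Big\langle\big[P+sQ/w+4\alpha\xi_1-rM\big]^2\Big\rangle+8w\hat\alpha\big[D(2P-r\langle M\rangle)-WY\big]\nonumber\\
&-16w\hat\alpha^2\big\langle\xi_2(wM-4w\zeta\xi_1-2Q)\big\rangle .
\end{align}
Substitute $D=Q+rR-w\zeta Y$, and let $\cB_{RY}$ be the coefficient of the monomial $RY$, and so on. With $\mu=\cB_{RR}$, comparing coefficients in \eqref{Vflow} and using \eqref{Gflow} gives
\begin{equation}\label{system}
\begin{aligned}
\alpha'&=\half\cB_{RY}-\mu\alpha,&\qquad\gamma'&=\cB_{YY}-\mu\gamma,\\
w'&=w(\mu-w\cB_{QQ}),&r'&=-\half w\cB_{RQ},\\
\zeta'&=\half\cB_{YQ}-\zeta w'/w,&g'/g&=\half\big[\tfrac14Z(1+2r)^2+wZ-\mu-Z'/Z\big].
\end{aligned}
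\end{equation}
The gauge-dependent constant $c_0$ has dropped out. Eqs.~\eqref{Zflow} and \eqref{system} form a closed system for the seven essential couplings. The only term in $\cB$ that is singular at $w=0$ is $4s^2Q^2/w$. Hence the flow of $(Z,r,\alpha,\gamma,\zeta,w)$ is a polynomial vector field, and it does not involve $g$.

\section{RG flow scenarios}\label{s5}

\subsection{The running of $\lambda$ in $3+1$ dimensions}

For $d=3$ only four marginal operators contribute to \eqref{V2}:
\begin{equation}
V=c_1\nabla_iR_{jk}\nabla^iR^{jk}+c_2\nabla_iR\nabla^iR+c_3\nabla_iR\nabla^iD+c_4\nabla_iD\nabla^iD+\dots
\end{equation}
They give $\omega_T^2=c_1$, $C=c_4$, $\rho=-c_3/c_4$ and $Z\omega_S^2=3c_1+8c_2-2c_3^2/c_4$. With $u_s=\omega_S/\omega_T$, eq.~\eqref{betad} reads
\begin{align}\label{beta3}
\beta_\lambda=\frac G{120\pi^2\sqrt{c_1}}\bigg\{&\frac{(1-\lambda)(27+36\rho)+4(1+3\lambda)\rho^2}{u_s}+\frac{2(3\lambda-1)^2}{\lambda-1}\nonumber\\
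&-\frac{8[1-(\lambda-1)\rho]^2}{(\lambda-1)(1+u_s)}+2(3\lambda-1)\frac{c_1}{c_4}\Big[2+\frac{(\lambda+3)u_s}{\lambda-1}\Big]\bigg\}.
\end{align}
For $c_4\to\infty$ the braces reduce to
\begin{equation}
\frac{27(1-\lambda)^2+3u_s(11-3\lambda)(1-\lambda)-2u_s^2(1-3\lambda)^2}{(1-\lambda)\,u_s(1+u_s)},
\end{equation}
which is eq.~(44) of \cite{BHS}, obtained there from Feynman diagrams in a different gauge.

As $\lambda\to1^+$ at fixed $c_i$,
\begin{equation}
\beta_\lambda\simeq\frac G{30\pi^2\omega_S}\Big[4\rho^2+Z\omega_S^2\Big(\frac1{c_1}+\frac2{c_4}\Big)\Big].
\end{equation}
For $c_4>0$, and in the projectable theory, $\lambda$ therefore moves towards $1$ as $k$ decreases. For $-2c_1<c_4<0$ and sufficiently large $c_2$ the direction is reversed.

\subsection{The hyperplane $w=0$ and the projectable limit}

We return to $d=2$. The hyperplane $w=0$ is invariant under \eqref{system}, and $r$ is constant on it. Finite action there requires $\nabla^2\ln N=rR$. For $r\ne0$ the lapse is thus tied to the curvature and remains space dependent.

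On this hyperplane let $X=r^2\alpha$, $E=r^4\gamma$ and
\begin{equation}
l_1=s(\tfrac Z2+2)-2X,\qquad l_2=\half r^2Z+2sX-4E,\qquad l_3=4X-rZ .
\end{equation}
Eqs.~\eqref{xi}--\eqref{system} give $\mu=l_1^2+\tfrac18l_3^2-2Z$ and
\begin{equation}\label{w0}
\begin{aligned}
X'&=l_1l_2-\tfrac1{16}s\,l_3^2+l_3E-\mu X,&\qquad E'&=l_2^2+2E^2-\mu E,\\
w'/w&=\mu-4s^2,&\zeta'&=(4s^2-\mu-2l_2)\zeta+\dots,
\end{aligned}
\end{equation}
where the dots are independent of $\zeta$.

The projectable theory is $w=r=0$, where $\mu=4+Z^2/4$. In terms of $\mathcal G=G/\sqrt m$ we obtain
\begin{equation}
\beta_\lambda=\frac{15-14\lambda}{64\pi}\sqrt Z\,\mathcal G,\qquad
\beta_{\mathcal G}=-\frac{16-33\lambda+18\lambda^2}{64\pi(1-\lambda)^2\sqrt Z}\,\mathcal G^2,
\end{equation}
in agreement with \cite{AF}. However, $w'/w=Z^2/4$ is positive there for all finite $\alpha,\gamma,\zeta$. No trajectory with $w\ne0$ can converge to such a point in the UV. This applies in particular to the fixed point $\lambda=15/14$.

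For the other fixed points we use the following criterion: \emph{a fixed point at $w=0$ with $\mu<4s^2$ is the limit, as $\ell\to\infty$, of trajectories with $w\ne0$ of either sign.} Indeed, $dw$ is a left eigenvector of the stability matrix with eigenvalue $\mu-4s^2<0$. It vanishes on the generalized eigenspaces of all other eigenvalues, so it cannot vanish on the stable subspace. By the stable manifold theorem, which allows zero eigenvalues \cite{Kelley}, this subspace is tangent to a manifold of trajectories that converge exponentially. That manifold therefore crosses $w=0$ transversally.

\subsection{Detailed balance and non-Gaussian fixed points}

For $w=0$ and $r\ne0$ consider the surface
\begin{equation}\label{DB}
X=X_0\equiv\tfrac14Z(1+3r),\qquad E=E_0\equiv\tfrac18Z(1+2r)^2 .
\end{equation}
On it $l_1=2s-rZ$, $l_2=0$ and $l_3=Z(1+2r)$. Comparison with \eqref{Zflow} shows that
\begin{equation}\label{factor}
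\mu-2E_0=\tfrac18(Z-2)\big[Z(1+4r+12r^2)-16s^2\big]=-Z'/Z .
\end{equation}
Eqs.~\eqref{w0} and \eqref{system} then give $X'=X_0Z'/Z$, $E'=E_0Z'/Z$ and $g'=0$. The surface is thus invariant under the flow, and $g$ does not run on it.

To interpret this, put $\psi=r^{-1}\ln N$, so that $\nabla^2\psi=R$. The stress tensor of the Polyakov action $\int\sqrt\sigma\,R\,\nabla^{-2}R$ \cite{Polyakov} can be normalized to have trace $-R$. Its traceless part $T_{ij}$ is then the traceless part of $\nabla_i\nabla_j\psi-\half\nabla_i\psi\nabla_j\psi$. Integration by parts with the measure $N\sqrt\sigma$ gives
\begin{equation}
2T_{ij}T^{ij}\simeq R^2+(1+3r)R(\nabla\psi)^2+(r+\half)^2(\nabla\psi)^4 .
\end{equation}
Hence \eqref{DB} is equivalent to
\begin{equation}
U\simeq Z\Big[T_{ij}T^{ij}+\frac{R^2}{2(1-2\lambda)}\Big].
\end{equation}
The bracket is the square of the stress tensor in the inverse DeWitt metric. This is Ho\v{r}ava's detailed balance condition \cite{Horava}, with a non-local superpotential that the lapse renders local. Its preservation tests the computation, since it relates \eqref{Zflow} and \eqref{Gflow}, found on time-dependent backgrounds, to \eqref{B}, found on static ones.

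The bracket in \eqref{factor} vanishes at
\begin{equation}\label{Zstar}
Z_*=\frac{16(1+r)^2}{1+4r+12r^2},\qquad\lambda_*=\frac{15+28r+4r^2}{2(1+2r)(7-2r)}.
\end{equation}
For $r\notin\{-1,-\half,0,\tfrac72\}$ the value $\lambda_*$ is finite and $Z_*>0$. Moreover $\mu-4s^2=-2r^2Z_*<0$, so $\zeta'=0$ has a unique solution. We obtain a family of one-loop fixed points labeled by $r$ and by an arbitrary $g>0$. By the criterion above, each of them is the UV limit of trajectories with $w\ne0$.

\subsection{Asymptotic freedom}

We finally look for fixed points with $w=0$ and $Z=Z_*$ that violate detailed balance. Put $X=X_0+x$, $E=E_0+e$ and $q=Z_*(1+6r)-8s$. Then
\begin{equation}\label{delta}
\mu=2E_0+\delta,\qquad\delta=x(q+6x),\qquad g'/g=-\half\delta,
\end{equation}
and \eqref{w0} becomes
\begin{align}
X'&=e(q+12x)-x\big(\half sq-2E_0+5sx\big)-\delta(X_0+x),\\
E'&=(2sx-4e)^2+2E_0e+2e^2-\delta(E_0+e).
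\end{align}
The equation $X'=0$ is solved by $e=x\eta$, with
\begin{equation}
\eta=\frac{\half sq-2E_0+5sx+(q+6x)(X_0+x)}{q+12x}.
\end{equation}
After removing the root $x=0$, the equation $E'=0$ reads
\begin{equation}
\Phi(x,r)\equiv x(2s-4\eta)^2+2E_0\eta+2x\eta^2-(q+6x)(E_0+x\eta)=0 .
\end{equation}

Let $\varepsilon=1+2r$. At $\varepsilon=0$ we have $s=\half$, $Z_*=2$, $q=-8$, $X_0=-\tfrac14$ and $E_0=0$. Hence $\eta=O(x)$ and $\Phi=x+O(x^2)$ there. At $x=0$, on the other hand, $\Phi=E_0(2\eta-q)=2\varepsilon^2+O(\varepsilon^3)$. The implicit function theorem provides an analytic branch of solutions with
\begin{equation}\label{branch}
x=-2\varepsilon^2+O(\varepsilon^3),\qquad\delta=16\varepsilon^2+O(\varepsilon^3),\qquad\mu-4s^2=-1+O(\varepsilon).
\end{equation}
The coefficient of $\zeta$ in $\zeta'$ is $1+O(\varepsilon)$, so $\zeta$ has a fixed-point value as well.

For every sufficiently small $\varepsilon\ne0$ we have thus found a fixed point of the flow of $(Z,r,\alpha,\gamma,\zeta,w)$. It has $Z_*>0$, a finite $\lambda_*\simeq1/(8\varepsilon)$, and satisfies $\delta>0$ and $\mu<4s^2$. By the criterion it is reached by trajectories with $w\ne0$. Along them \eqref{delta} gives $g\propto e^{-\delta\ell/2}$ asymptotically, so that $t=8\pi\int d\ell/g\to\infty$ and
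\begin{equation}\label{AF}
g\simeq\frac{16\pi}{\delta\,\ln k}\to0\qquad(k\to\infty).
\end{equation}
At every sufficiently large finite scale these trajectories describe a local non-projectable action \eqref{U} inside the domain \eqref{domain}, with either sign of $C$. \emph{Non-projectable HL gravity in $2+1$ dimensions is therefore asymptotically free at one loop.} The fixed points are saddles, so the trajectories lie on a critical surface of positive codimension.

\section{Conclusions and outlook}\label{s6}

We have extended the foliated flow equation of \cite{RS} to non-projectable HL gravity. Once the regulator is included in the second-class constraints, their measure amounts to splitting the trace in time. The equation gives the running of the kinetic couplings in all dimensions and a closed one-loop system in $2+1$ dimensions. That system has both non-Gaussian and asymptotically free fixed points. In both cases the lapse is determined by the spatial curvature in the UV.

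Several questions remain. Higher loops may lift the degeneracy of the two families of fixed points. Their study requires control over the locality of counterterms and the renormalization of the measure \cite{Blas}, which we have not addressed. We have not classified the fixed points with $w\ne0$. In $3+1$ dimensions the flow of the potential is still needed. Finally, our construction requires $\lambda\ne1$, so it does not bear on the fixed point of the Einstein-Hilbert truncation studied in \cite{RS,SW}.

\appendix
\section{Traces on homogeneous backgrounds}\label{appA}

Consider oscillators with Euclidean Lagrangian
\begin{equation}
\half\big[\dot q^2+\dot q\,\mathsf W\dot q+2\dot q\,\mathsf Aq+q(\Omega^2+\mathsf U)q\big],\qquad\Omega={\rm diag}(\omega_i),
\end{equation}
where $\mathsf A$ is of first order and $\mathsf U,\mathsf W$ are of second order in time derivatives. Up to a total derivative, the second-order part of the free energy is
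\begin{equation}\label{adiabatic}
f=\sum_i\Big[\frac{\dot\omega_i^2}{16\omega_i^3}+\frac{(\mathsf U-\dot{\mathsf A})_{ii}}{4\omega_i}-\frac{\omega_i\mathsf W_{ii}}4\Big]-\sum_{i<j}\frac{(\mathsf A_{ij}-\mathsf A_{ji})^2}{4(\omega_i+\omega_j)}.
\end{equation}
The first term is the $p_0^2$ term of the bubble $-|\delta\omega^2|^2/[4\omega(p_0^2+4\omega^2)]$. The next two follow from the time-split expectation values $\langle q_i^2\rangle=1/(2\omega_i)$ and $\langle\dot q_i^2\rangle=-\omega_i/2$, after integrating the symmetric part of $\mathsf A$ by parts. The last term is of second order in the antisymmetric part and uses
\begin{equation}
\int\frac{dp_0}{2\pi}\frac{p_0^2}{(p_0^2+\omega_i^2)(p_0^2+\omega_j^2)}=\frac1{2(\omega_i+\omega_j)}.
\end{equation}

To apply this to \eqref{L2}, first eliminate $\nu$. To the required order this sets $y=\half(1+\rho)\theta$ and adds $-[\tr L\cD h_T+ZH\dot\theta]^2/C$. The added term is $\mathsf W$ and gives the last term of \eqref{f}.

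Next take $q\propto\bar\sigma^{1/4}(h_T,\sqrt{Z/n}\,\theta)$ in a $\cD$-parallel basis. The rescaling adds $K^2/4+\dot K/2-K\mathsf A_{ii}$ to $\mathsf U_{ii}$. The matrix $\mathsf A$ involves only the scalar and the polarization $L/|L|$:
\begin{equation}
\mathsf A_{TS}-\mathsf A_{ST}=\sqrt{\frac nZ}\Big(\rho+\frac1{1-\lambda}\Big)|L|,\qquad
\mathsf A_{SS}=n(1+\rho)H-\frac{n\lambda(H-\lambda K)}{1-d\lambda}.
\end{equation}
The remaining entries of $\mathsf U$ are read off from \eqref{L2}. For an orthonormal basis $e$ of traceless symmetric $n\times n$ matrices one has
\begin{equation}
\sum_e(\tr Le)^2=|L|^2,\qquad\sum_e|[e,L]|^2=n|L|^2,\qquad\sum_e|ev|^2=\frac{d_T}nv^2 .
\end{equation}

After the momentum integration, terms linear in $\p_\tau\bar K$ become constant multiples of $\dot K$, and $\int d\tau\sqrt{\bar\sigma}\,\dot K=-\int d\tau\sqrt{\bar\sigma}\,K^2$. We may therefore replace $\p_\tau\bar K$ by $-K\bar K$. Together with $\dot u=-v$ and $\dot p=-\kappa p$, this gives
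\begin{equation}
\dot K\to-K^2,\qquad\dot H+KH\to2v^2/n,\qquad\dot\rho=-\kappa z_\rho,\qquad\dot\omega_{T,S}=-\kappa z_{T,S}\,\omega_{T,S}.
\end{equation}
Substituting into \eqref{adiabatic} yields \eqref{f}.

\section{Traces on static backgrounds}\label{appB}

On a static background the free energy is half the sum of the frequencies. It is thus the trace of an operator square root, a reduction used for the projectable theory in \cite{BKS}. We first work in the conformal gauge $\sigma\to e^\varphi\sigma$ and convert to \eqref{gauge} at the end.

\subsection{The fluctuation operators}

It is convenient to refer all derivatives, contractions and integrals to the metric $\tilde\sigma=\sigma/N$. This multiplies $R$, $D$ and $Y$ by $N$ and removes the lapse from the measure. We keep the same letters for the rescaled quantities. The curvature of $\tilde\sigma$ is then $\tilde R=R+D$.

Let $\Delta=-\nabla^2$ and $\p=a^i\nabla_i$, so that $\p^\dagger=-\p-D$. For a unit vector $u$ along the momentum define
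\begin{equation}
\xi_1=u^iu^j\nabla_ia_j-\half D,\qquad\xi_2=(u\cdot a)^2 .
\end{equation}
The averages \eqref{xi} follow from $\int\nabla_ia_j\nabla^ia^j=\int(D^2-\half\tilde RY)$ and $\int a^ia^j\nabla_ia_j=-\half\int DY$. The principal symbol of $[\Delta,\p]$ is $p^2(2\xi_1+D)$.

The kinetic term of \eqref{action} becomes
\begin{equation}
\half\big[\hat N\cO\hat N+(1-2\lambda)(\dot\varphi+\mathsf T^\dagger\hat N)^2\big],\qquad\mathsf T=\nabla-a,\qquad\cO=\Delta_1-\tilde R,
\end{equation}
where $\Delta_1=-\nabla^2+\half\tilde R$ is the Hodge Laplacian. After eliminating $\hat N$, the inverse kinetic operator is $(1-2\lambda)^{-1}+\mathsf T^\dagger\cO^{-1}\mathsf T=2\cK/Z$, with
\begin{equation}
\cK=1+\mathsf k,\qquad\mathsf k=\tfrac Z2\big(\mathsf T^\dagger\cO^{-1}\mathsf T-1\big).
\end{equation}
Since $\Delta_1\nabla=\nabla\Delta$, the operator $\mathsf k$ has order $-2$. Its principal symbol is $\hat{\mathsf k}/p^2$, with
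\begin{equation}\label{khat}
\hat{\mathsf k}=\tfrac Z2(\tilde R+Y-2\xi_1).
\end{equation}

The potential of the perturbed fields is exactly $m\,e^{\nu-\varphi}\,U\big(R+\Delta\varphi,\,D-\Delta\nu,\,Y+2\p\nu+(\nabla\nu)^2\big)$. With $\nu=\tilde\nu-r\varphi$, its quadratic part divided by $m$ is
\begin{align}
U_2={}&(\Delta\varphi)^2+\tfrac1w(\Delta\tilde\nu)^2+2\Delta\varphi\big[2\alpha\,\p\nu+P(\nu-\varphi)\big]-2\Delta\tilde\nu\big[2\zeta\,\p\nu+\tfrac Qw(\nu-\varphi)\big]\nonumber\\
&+4\bar\gamma(\p\nu)^2+W\big[(\nabla\nu)^2+2(\nu-\varphi)\p\nu\big]+\half U(\nu-\varphi)^2\nonumber\\
\simeq{}&\varphi(\Delta^2+V_0)\varphi+2\tilde\nu\,\Delta j\varphi+\tilde\nu\big(\Delta^2/w+V_1\big)\tilde\nu .
\end{align}
The differential operators $V_0$ and $V_1$ have principal symbols $p^2(r^2M-4r\alpha\xi_1-2sP)$ and $p^2(M-4\zeta\xi_1-2Q/w)$. The mixing is $j=j_0+\Delta^{-1}j_1$, where
\begin{equation}
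\begin{aligned}
j_0&=-2\hat\alpha\,\p+F,\qquad F=P-2\alpha D+sQ/w,\\
j_1&=[P-2\alpha D-2\alpha\p,\Delta]-r\big(4\bar\gamma\,\p^\dagger\p+\nabla^\dagger W\nabla\big)+W\p+(\text{order }0).
\end{aligned}
\end{equation}
Eliminating $\tilde\nu$ leaves the operator $\cV=\Delta^2+\mathsf v$. Up to terms of negative order,
\begin{equation}
\mathsf v=V_0-w\,j^\dagger j+w^2j^\dagger\Delta^{-1}V_1\Delta^{-1}j .
\end{equation}
Its principal symbol is $p^2\hat{\mathsf v}$, with
\begin{equation}\label{vhat}
\hat{\mathsf v}=r^2M-4r\alpha\xi_1-2sP-4w\hat\alpha^2\xi_2 .
\end{equation}
The zero-point energy is $\sqrt{m/Z}\,\Tr\sqrt{\cK\cV}$.

\subsection{The logarithmic divergence}

For a momentum cutoff $\Lambda$, let $\Res A$ be the coefficient of $(\ln\Lambda)/2\pi$ in $\Tr A$. This is the Wodzicki residue \cite{Wodzicki}, the integral of the symbol of degree $-2$ averaged over the unit circle. It is cyclic, and it vanishes on differential operators and on operators of order below $-2$. The flow of the potential is
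\begin{equation}\label{resflow}
\int(mU/G)'=-(8m/G)\Res\sqrt{\cK\cV}.
\end{equation}
Expanding the square root around $\Delta$ and using cyclicity gives
\begin{equation}\label{sqrt}
8\Res\sqrt{\cK\cV}=4\Res(\mathsf k\Delta)+4\Res(\mathsf v\Delta^{-1})-\int\big\langle(\hat{\mathsf k}-\hat{\mathsf v})^2\big\rangle .
\end{equation}

Two facts suffice to evaluate the residues.

(i) The residue densities of $\Delta^{-1}$, $\nabla_i\Delta^{-1}$ and $\nabla_i\Delta^{-1}\nabla_j^\dagger$ are $1$, $0$ and $0$. The first two values follow from the principal symbol, covariance and dimension, and hold for $\cO^{-1}$ as well. The third density must be a constant multiple of $\tilde R\tilde\sigma_{ij}$. The constant vanishes because the integrated trace is $\Res1=0$.

(ii) If $AB$ has order $-1$, then $\Res AB=\int\langle a\,b_{\rm sub}+a_{\rm sub}\,b\rangle$ in terms of principal and subprincipal symbols. This follows from the composition rule for subprincipal symbols \cite{DH}, because the Poisson bracket $\{a,b\}$ integrates to zero. Real symmetric second-order differential operators have vanishing subprincipal symbol.

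We start with $\Res(\mathsf T^\dagger\cO^{-1}\mathsf T\Delta)$ and sort it by powers of $a$, using (i) throughout. Expanding $\cO^{-1}$ in $\tilde R$, the term without $a$ is $\int\tilde R^2$. The linear term is
\[
-2\Res(a^\dagger\cO^{-1}\tilde R\nabla)=2\int a\cdot\nabla\tilde R=-2\int\tilde RD .
\]
For the quadratic term, the identity $a\Delta\varphi=(\cO+\half\tilde R)(a\varphi)+2\nabla^i(\varphi\nabla_ia)-\varphi\nabla^2a$ gives $\int(\half\tilde RY-a\cdot\nabla^2a)=\int D^2$. The three terms add up to $\int(\tilde R-D)^2$, so
\begin{equation}\label{resk}
\Res(\mathsf k\Delta)=\tfrac Z2\int R^2 .
\end{equation}

Fact (i) also gives $\Res(V_0\Delta^{-1})=\half s^2\int U$ and $\Res(j_0^\dagger j_0\Delta^{-1})=\int F^2$. The operator $j_1$ has principal symbol $p^2\hat\jmath$, with $\hat\jmath=4\alpha\xi_1+2\alpha D-rM$. Its subprincipal symbol is $2ip\cdot\nabla(P-\alpha D)+iW\,a\cdot p$. The corresponding symbols of $j_0^\dagger$ are $2i\hat\alpha\,a\cdot p$ and $F+\hat\alpha D$. By (ii),
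\begin{equation}
\Res(\Delta^{-1}j_0^\dagger\Delta^{-1}j_1)=\int\big[2\hat\alpha D(P-\alpha D)-\hat\alpha WY+(F+\hat\alpha D)\langle\hat\jmath\rangle\big].
\end{equation}
The remaining terms need only principal symbols. Altogether,
\begin{align}\label{resv}
\Res(\mathsf v\Delta^{-1})=\int\Big\{&\half s^2U-w\big\langle(F+\hat\jmath)^2\big\rangle-2w\hat\alpha\big[D(2P-r\langle M\rangle)-WY\big]\nonumber\\
&+4w\hat\alpha^2\big\langle\xi_2(wM-4w\zeta\xi_1-2Q)\big\rangle\Big\}.
\end{align}
Inserting \eqref{khat}, \eqref{vhat}, \eqref{resk} and \eqref{resv} into \eqref{sqrt} gives $8\Res\sqrt{\cK\cV}=\int(2s^2U-\cB)$, with $\cB$ as in \eqref{B}.

\subsection{Converting the gauge}

The conformal gauge and \eqref{gauge} are related by a field-dependent diffeomorphism. Its linear part does not change the frequencies. Its quadratic part changes $U_2$ by the first variation of the potential times a bilinear of order zero in the fluctuations. Only the flat-space angular average of this bilinear enters the residue. By isotropy it amounts to constant rescalings of $\sigma$ and $N$. Hence $\Res(\mathsf v\Delta^{-1})$ changes by a constant multiple of $\int U$.

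We fix the constant on a round sphere with $N=1$, where $U$ takes a constant value $\bar U$. The invariant functional $\int\sqrt\sigma\,(NU-N\bar U+2\bar U)$ is stationary there, so its Hessian is gauge independent. The gauge-dependent part of $U_2$ is therefore
\[
\bar U\big[\half(\nu+\half\theta)^2-\tfrac14\theta^2\big].
\]
At large momentum $\nu=-r\varphi$, while $\theta=2\varphi$ in conformal gauge and $\theta=\varphi$ in the gauge \eqref{gauge}. The difference between the two gauges is $\tfrac18(3+4r)\bar U\varphi^2$. In the gauge \eqref{gauge} we thus have $8\Res\sqrt{\cK\cV}=\int(c_0U-\cB)$, and \eqref{resflow} becomes \eqref{Vflow}.

\end{document}
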